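\documentclass[12pt]{article}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{microtype}
\usepackage[height=9.3in,width=6.5in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\tquad}{t_{\mathrm{quad}}}
\newcommand{\squad}{s_{\mathrm{quad}}}
\newcommand{\hb}{\mathsf{h}}
\newcommand{\cb}{\mathsf{c}}
\newcommand{\ho}{\mathsf{H}}
\newcommand{\co}{\mathsf{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cat}{Cat}

\begin{document}
\title{Sandpiles, unicycles, and active edges\\ on random planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Sun and Wilson that the sandpile density on a large random planar map tends to $5/2$, and that the cycles of a random $k$-excess subgraph are described by independent random walks stopped on leaving a quadrant. The amount of sand, and the number of ways to choose the cycles, are read off from the word that encodes a spanning tree, and both are controlled by the bounded differences inequality. The proof also gives exponential concentration of the amount of sand.
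\end{abstract}

\section{Introduction}

Sun and Wilson \cite{SW} studied two models on a random planar map, the recurrent sandpile and the spanning unicycle, with the map weighted by the number of configurations that it carries. They found the limiting density of sand, and the limiting law of the length and area of the cycle. We reprove both results by an elementary argument. The outside facts we use are Merino's formula for the sandpile, Mullin's bijection, and McDiarmid's inequality, each stated where it is needed.

\subsection{Planar maps and $k$-excess subgraphs}

A \textit{planar map\/} is a finite connected graph drawn on the sphere without crossings, up to orientation-preserving homeomorphism. Self-loops and multiple edges are permitted. Our maps are \textit{rooted\/} at a directed edge, and the face on the right of the root edge is the \textit{outer face}. The \textit{inside\/} of a cycle is the side away from the outer face. A cycle with $L$ edges that has $m$ further edges inside it has \textit{length\/} $L$ and \textit{area\/} $L+2m$.

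A connected spanning subgraph of a map $M=(V,E)$ has \textit{excess\/} $k$ if it has $|V|-1+k$ edges, and we write $\U_k(M)$ for the set of such subgraphs. Spanning trees have excess $0$ and spanning unicycles have excess $1$.

\subsection{The abelian sandpile model}

Choose a vertex $s$ of $M$ as the sink. A \textit{sandpile\/} $\sigma$ places $\sigma(v)\ge0$ grains at each vertex $v\ne s$. A vertex $v\neq s$ holding at least $\deg(v)$ grains may \textit{topple\/} by passing one grain along each of its half-edges.\footnote{The wording in \cite{SW} is ``more than'' the degree. The formula \eqref{eq:merino} used there, and hence the value $5/2$, refer to the standard rule given here.} Adding a grain at a random vertex and then toppling for as long as possible defines a Markov chain, whose recurrent states are the \textit{recurrent sandpiles}. We put $\sigma(s)=\deg(s)$ and $|\sigma|=\sum_{v\in V}\sigma(v)$. The \textit{edge density\/} $\rho_e(M)$ and the \textit{vertex density\/} $\rho_v(M)$ are the averages of $|\sigma|/|E|$ and of $|\sigma|/|V|$ over the recurrent sandpiles. By \eqref{eq:merino} below, they are the same for every sink.

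\subsection{Densities and cycles on random planar maps}

Let $\P^k_n$ be the uniform measure on pairs $(M,U)$, where $M$ is a rooted map with $n$ edges and $U\in\U_k(M)$. Under $\P_n^0$ we also sample a uniform recurrent sandpile $\sigma$ on $M$. A probability is \textit{exponentially small\/} if it is $O(e^{-cn})$ for some $c>0$.

\begin{theorem}\label{thm:density}
As $n\to\infty$,
\[
\E_n^0[\rho_e]\to\frac54,\qquad \E_n^0[\rho_v]\to\frac52,\qquad
\Var_n^0[\rho_e]\to0,\qquad \Var_n^0[\rho_v]\to0 .
\]
Moreover, for each $\eps>0$, the probability that $|\sigma|/|E|$ or $|\sigma|/|V|$ differs by more than $\eps$ from $5/4$ or $5/2$, respectively, is exponentially small.
\end{theorem}

The four limits are \cite[Theorem~1.1]{SW}. On $\Z^2$ the vertex density is $17/8$. This was proved in \cite{PPR,KenyonWilson}, and Kassel and Wilson \cite{KasselWilson} later found a shorter derivation.

\medskip
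To describe the cycles, run a simple random walk on $\Z^2$ from $(1,1)$ until it reaches a coordinate axis. Let $\tquad$ be the number of steps taken, and let $\squad$ be the final distance from the origin.

\begin{theorem}\label{thm:cycles}
Fix $k\ge1$. With $\P^k_n$-probability tending to $1$, the subgraph $U$ has exactly $k$ cycles, which are edge-disjoint and unnested. Their lengths and areas $(L_i,A_i)_{1\le i\le k}$ converge in total variation to $k$ independent copies of $(\squad,\tquad)$.
\end{theorem}

This is \cite[Theorem~1.2]{SW}. We number the cycles in the order in which the tour of Section~\ref{sec:tutte} enters them. The same limit then holds for a uniformly random numbering.

\medskip
The proof in \cite{SW} expresses the binomial moments of the sandpile through counts of $k$-excess subgraphs. These counts are estimated by coupling $k$ windows of a conditioned word with independent words, by means of a Metropolis step and Bessel process estimates for Catalan paths. The number of vertices is treated separately. We need none of these steps. Instead we sort the $n$ orders in the word of a spanning tree into four classes, and show that each class has about $n/4$ members. One class has the law of $|\sigma|-n$, and two others count the vertices, so the vertex density is $(1+\frac14)/(\frac14+\frac14)$.

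Two of the ideas come from earlier work. The principle that an exponential bound survives a conditioning of subexponential cost was applied to these words by Sheffield \cite[Section~4.2]{Sheffield} and Chen \cite[Section~3]{Chen}, to obtain the local limit of the maps. We apply it directly to the quantities in the two theorems. The active edges that we count are those of Bernardi \cite{Bernardi08}. For their relation to the burger stack, see \cite{Sheffield,GKMW}.

\medskip
Section~\ref{sec:tutte} reduces both models to a spanning tree and its active edges, and Section~\ref{sec:words} finds these edges in the word of the tree. Section~\ref{sec:count} contains the concentration estimate and the proof of Theorem~\ref{thm:cycles}. Theorem~\ref{thm:density} is deduced in Section~\ref{sec:density}, and does not depend on Theorem~\ref{thm:cycles}.

\section{Sandpiles, active edges, and the Tutte polynomial}\label{sec:tutte}

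Fix a rooted map $M$ with $n$ edges. Merino \cite{Merino} proved that, for any sink,
\begin{equation}\label{eq:merino}
\sum_{\sigma\text{ recurrent}}y^{|\sigma|-n}=\sum_{k\ge0}|\U_k(M)|\,(y-1)^k ,
\end{equation}
the right side being the Tutte polynomial of $M$ at $(1,y)$. (See \cite{Bernardi08} for a proof with our conventions, including self-loops.)

The \textit{tour\/} of a spanning tree $T$ starts in the outer face, at the source of the root edge and just to its right, and turns counterclockwise around the current vertex. On meeting an edge of $T$, it follows that edge to the other endpoint. On meeting any other edge, it crosses it. The tour closes up after $2n$ such steps, having visited each tree edge once on each side and crossed each other edge twice. The \textit{backward tour\/} is the same curve reversed, and obeys the same rule with clockwise turns.

For an edge $f\notin T$, let $\gamma_f$ be the cycle in $T\cup\{f\}$. We call $f$ \textit{active\/} if the backward tour meets $f$ before any other edge of $\gamma_f$, and we let $a(T)$ be the number of active edges. The next lemma is due to Bernardi \cite[Section~4]{Bernardi08}; see also \cite{Courtiel}. We include a proof for completeness.

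\begin{lemma}\label{lem:active}
Every connected spanning subgraph $U$ of $M$ can be written in exactly one way as $T\cup S$, where $T$ is a spanning tree and $S$ is a set of edges that are active for $T$.
\end{lemma}

\begin{proof}
We prune $U$ while making a backward tour. When an edge is first met, we delete it if it lies on a cycle of the current subgraph. We follow the edges that are in the current subgraph and cross the others. The subgraph stays connected, and every edge that we have followed is a bridge of it. So the steps made so far begin the backward tour of any spanning tree of the current subgraph. After $2n$ steps we have therefore met every edge, and what remains is a spanning tree $T$ whose backward tour we have just made. Each deleted edge $f$ is active, because an edge of $T$ met before $f$ was a bridge of a graph containing $\gamma_f$, and so is not on $\gamma_f$. This proves existence.

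For uniqueness, suppose that $U=T\cup S$ as in the statement. We check by induction along the tour that pruning deletes exactly $S$. Let $g\in U$ be met for the first time. If $g\in S$, then it lies on $\gamma_g$ and is deleted. Suppose $g\in T$. The remaining edges $f\in S$ are active and have not yet been met, so $g$ lies on none of their cycles $\gamma_f$. These cycles span the cycle space of the current subgraph, so $g$ is a bridge and is kept.
\end{proof}

By the lemma, the right side of \eqref{eq:merino} equals $\sum_T\sum_S(y-1)^{|S|}=\sum_Ty^{a(T)}$. Hence, for a uniform recurrent sandpile $\sigma$ and a uniform spanning tree $T$ of $M$,
\begin{equation}\label{eq:law}
|\sigma|\quad\text{has the same law as}\quad n+a(T).
\end{equation}

\section{The hamburger-cheeseburger word of a tree}\label{sec:words}

Record the tour of $T$ as a word $W=W_1\cdots W_{2n}$. Write $\hb$ and $\ho$ at the first and second visits to a tree edge, and $\cb$ and $\co$ at the first and second visits to any other edge. In the language of \cite{Sheffield}, $\hb$ and $\cb$ put a hamburger or a cheeseburger on a stack, while the \textit{orders\/} $\ho$ and $\co$ remove the newest burger of their own type. A word is \textit{perfect\/} if, starting from an empty stack, all orders are filled and no burger is left over. Let $\Theta_n$ be the set of perfect words of length $2n$.

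Mullin's theorem \cite{Mullin,WL} (see \cite[Section~2]{Bernardi07}) states that $(M,T)\mapsto W$ is a bijection from rooted $n$-edge maps with a spanning tree onto $\Theta_n$, that the two letters of each edge are a burger and the order that removes it, and that $|\Theta_n|=\Cat_n\Cat_{n+1}$. The Catalan numbers satisfy $\Cat_{n+1}\ge\Cat_n\ge 4^n/((n+1)(2n+1))$, so
\begin{equation}\label{eq:cost}
|\Theta_n|\ge \frac{16^n}{36\,n^4}\,.
\end{equation}

Read a word \textit{from right to left\/} as a walk from $(1,1)$, with steps
\[
\ho=(1,0),\qquad \hb=(-1,0),\qquad \co=(0,1),\qquad \cb=(0,-1).
\]
Call $d$ an \textit{exit word\/} if its walk reaches an axis at the last step and not before. Let $|d|$ be its length and $s(d)$ the final distance from the origin. For $x\in\{\hb,\cb\}$, let $\D_x$ be the set of exit words whose leftmost letter is $x$. Simple random walk reaches an axis almost surely, so by the symmetry between the two coordinates:
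\begin{equation}\label{eq:weights}
\begin{gathered}
\text{the weights $2\cdot4^{-|d|}$ form a probability measure on $\D_x$,}\\
\text{under which $(s(d),|d|)$ has the law of $(\squad,\tquad)$.}
\end{gathered}
\end{equation}

At most one suffix of a given word is an exit word. If $W$ is perfect and we read $W_{j-1},W_{j-2},\dots$, then the first coordinate first vanishes at the newest hamburger on the stack, and the second at the newest cheeseburger. Thus, just before time $j$,
\begin{equation}\label{eq:top}
\text{the top burger is $x$}\quad\Longleftrightarrow\quad W_1\cdots W_{j-1}\text{ ends with a word of $\D_x$},
\end{equation}
and that word starts at the top burger.

\begin{lemma}\label{lem:block}
Let $f\notin T$ be visited at times $i<j$, and let $d=W_i\cdots W_{j-1}$.
\begin{enumerate}
\item[\textup{(a)}] An edge other than $f$ has two, one, or none of its letters in $d$ according as it lies inside, on, or outside $\gamma_f$.
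\item[\textup{(b)}] The edge $f$ is active if and only if the top burger just before time $j$ is a cheeseburger.
\item[\textup{(c)}] If $f$ is active, then $d\in\D_\cb$, each tree edge of $\gamma_f$ has its letter $\ho$ in $d$, and $\gamma_f$ has length $s(d)$ and area $|d|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tour starts outside $\gamma_f$ and crosses it only at times $i$ and $j$, so it is inside $\gamma_f$ exactly between these times. Since it passes each tree edge once on each side, (a) follows.

By (a), the tree edges of $\gamma_f$ correspond to the letters $\hb$ and $\ho$ of $d$ whose partners are not in $d$. So $f$ is active exactly when all of these letters are $\ho$, that is, when no hamburger made after time $i$ is still on the stack at time $j$. As $W_i$ is then the newest cheeseburger on the stack, this gives (b), and \eqref{eq:top} shows that $d\in\D_\cb$ for active $f$.

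Finally, suppose that $f$ is active and that $\gamma_f$ has length $L$ with $m$ edges inside. Then $d$ has $L-1$ more $\ho$'s than $\hb$'s, so its walk ends at $(L,0)$. By (a), $|d|=1+(L-1)+2m=L+2m$.
\end{proof}

We call the subword $d\,\co=W_i\cdots W_j$ the \textit{block\/} of the active edge $f$.

\section{Concentration for perfect words}\label{sec:count}

From now on $W$ is uniform in $\Theta_n$, and $\P$ and $\E$ refer to $W$. The corresponding pair $(M,T)$ has law $\P^0_n$.

\begin{lemma}\label{lem:conc}
Let $F$ be a real function on $\{\hb,\cb,\ho,\co\}^{2n}$ that changes by at most $\lambda$ when one letter is changed, and let $\overline F$ be its average over all $16^n$ words. Then for $t>0$,
\[
\P\big[|F(W)-\overline F|\ge t\big]\le 72\,n^4\exp\Big(-\frac{t^2}{\lambda^2n}\Big).
\]
\end{lemma}

\begin{proof}
For $2n$ independent uniform letters, McDiarmid's bounded differences inequality \cite{McDiarmid} bounds the probability that $|F-\overline F|\ge t$ by $2\exp(-2t^2/(2n\lambda^2))$. By \eqref{eq:cost}, conditioning the word to be perfect multiplies this bound by at most $36n^4$.
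\end{proof}

For $x\in\{\hb,\cb\}$ and $Y\in\{\ho,\co\}$, let $N_{xY}$ be the number of orders $Y$ in $W$ that are placed while the top burger is $x$. By Lemma~\ref{lem:block}(b), and because $T$ has one edge for each $\ho$,
\begin{equation}\label{eq:dictionary}
a(T)=N_{\cb\co},\qquad\qquad |V|=1+N_{\hb\ho}+N_{\cb\ho}.
\end{equation}

\begin{proposition}\label{prop:quarter}
For each $x$, $Y$ and $\eps>0$, the probability that $|N_{xY}-n/4|>\eps n$ is exponentially small.
\end{proposition}

\begin{proof}
We may assume $\eps<1$. Choose $r$ so that $\tquad\le r$ with probability at least $1-\eps$. Let $F(w)$ count the positions $j$ such that $w_j=Y$ and $w_1\cdots w_{j-1}$ ends with a word of $\D_x$ of length at most $r$. Then $N_{xY}\ge F(W)$ by \eqref{eq:top}. Changing one letter changes $F$ by at most $r+1$, and by \eqref{eq:weights},
\[
\overline F\ge(2n-r)\cdot\frac14\cdot\frac{1-\eps}{2}\ge\frac n4-\frac{\eps n}{2}
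\]
for large $n$. By Lemma~\ref{lem:conc}, outside an event of exponentially small probability all four counts $N_{xY}$ are at least $n/4-\eps n$. They add up to $n$, so each is then at most $n/4+3\eps n$. Since $\eps$ is arbitrary, this suffices.
\end{proof}

A second application of Lemma~\ref{lem:conc} gives the law of the cycles.

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
By Lemma~\ref{lem:active} and Mullin's bijection, $\P^k_n$ is the uniform measure on pairs consisting of a word in $\Theta_n$ and a set $S$ of $k$ of its active edges. The number of pairs is $|\Theta_n|\,\E\binom{a(T)}{k}$. Since $a(T)\le n$, Proposition~\ref{prop:quarter} and bounded convergence give
\begin{equation}\label{eq:denominator}
\E\binom{a(T)}{k}\sim\frac{(n/4)^k}{k!}\,.
\end{equation}

Fix $d_1,\dots,d_k\in\D_\cb$ and put $m=\sum_i(|d_i|+1)$. Let $F(w)$ be the number of ways to write
\[
w=u_0\,(d_1\co)\,u_1\,(d_2\co)\cdots(d_k\co)\,u_k
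\]
with arbitrary, possibly empty, words $u_0,\dots,u_k$. By \eqref{eq:top} and Lemma~\ref{lem:block}, $F(W)$ counts the sets $S$ whose blocks are disjoint and read $d_1\co,\dots,d_k\co$ from left to right. There are $\binom{2n-m+k}{k}$ placements of the $k$ blocks, and at most $m(2n)^{k-1}$ of them cover a given position. So Lemma~\ref{lem:conc} applies with $\lambda=m(2n)^{k-1}$ and $t=\eps n^k$, and shows that $(F(W)-\overline F)/n^k\to0$ in probability. As $0\le F\le(2n)^k$, it follows that
\begin{equation}\label{eq:numerator}
\E F(W)\sim\overline F=\binom{2n-m+k}{k}4^{-m}\sim\frac{(2n)^k}{k!}\,4^{-m}.
\end{equation}
Dividing \eqref{eq:numerator} by \eqref{eq:denominator}, we obtain
\[
\P^k_n\big[\text{the blocks of $S$ are disjoint and read }d_1\co,\dots,d_k\co\big]
\longrightarrow 8^k4^{-m}=\prod_{i=1}^k2\cdot4^{-|d_i|}.
\]
By \eqref{eq:weights}, these limits sum to $1$ over $\D_\cb^k$. Therefore the blocks are disjoint with probability tending to $1$, and their exit words converge in total variation to $k$ independent samples from \eqref{eq:weights}.

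Suppose that the blocks are disjoint. The cycles $\gamma_f$, $f\in S$, are then edge-disjoint, because by Lemma~\ref{lem:block}(c) every edge of $\gamma_f$ has its second letter in the block of $f$. Any cycle of $U=T\cup S$ is a sum modulo $2$ of some of the $\gamma_f$, hence a union of them, and hence one of them. By Lemma~\ref{lem:block}(a), each $f'\in S\setminus\{f\}$ lies outside $\gamma_f$, so the cycles are unnested. Their lengths and areas are $(s(d_i),|d_i|)$ by Lemma~\ref{lem:block}(c), and \eqref{eq:weights} identifies the limiting law.
\end{proof}

\section{The density of sand}\label{sec:density}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
By \eqref{eq:law} and \eqref{eq:dictionary}, under $\P_n^0$ the pair $(|\sigma|/|E|,\,|\sigma|/|V|)$ has the law of
\[
\left(\frac{n+N_{\cb\co}}{n}\,,\ \frac{n+N_{\cb\co}}{1+N_{\hb\ho}+N_{\cb\ho}}\right).
\]
By Proposition~\ref{prop:quarter}, this pair lies in any fixed neighborhood of $(5/4,5/2)$ except with exponentially small probability. That is the last assertion of the theorem. Both coordinates lie in $[0,2n]$, so their mean square distances from $5/4$ and $5/2$ tend to $0$. The densities $\rho_e$ and $\rho_v$ are the conditional expectations of $|\sigma|/|E|$ and $|\sigma|/|V|$ given $M$, so Jensen's inequality gives
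\[
\E^0_n\big[(\rho_e-\tfrac54)^2\big]\to0
\qquad\text{and}\qquad
\E^0_n\big[(\rho_v-\tfrac52)^2\big]\to0 .
\]
The limits of the means and variances follow.
\end{proof}

\end{document}
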